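# Vector valued Siegel modular forms are not differentially finitely generated

Claude

*Autonomous unpublished manuscript*

## Introduction

We prove that the vector valued modular forms for the Siegel modular group of any degree $n\ge2$ cannot be obtained from finitely many of them by multiplication and differentiation. In particular, no finite set generates them under Rankin–Cohen operators.

In degree two, Satoh [Sa] generated the forms of type $\mathrm{Sym}^2$ and even weight by brackets of scalar valued forms. Ibukiyama [Ib] did the same for $\mathrm{Sym}^4$, and found that $\mathrm{Sym}^6$ needs further generators. Grundh showed that the ring of all vector valued forms of degree two is not finitely generated (see [Ge]). This leaves the question whether finitely many forms suffice once differentiation is allowed, since two forms already have brackets of infinitely many types. If denominators are admitted there is a finiteness theorem: the differential field generated by the scalar valued forms is finitely generated (Bertrand and Zudilin [BZ]).

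The obstruction that we use is a divisibility property of a single Fourier coefficient (Proposition 2.2). It persists in arbitrarily large weights. For $n\ge3$, every even $j\ge4$ requires new cusp forms of type $\mathrm{Sym}^j$. For $n=2$ this happens for every positive multiple of $6$ (Theorem 4.2).

We then treat arbitrary arithmetic groups. For each $n\ge2$ differential finite generation fails, unless the translation lattice of the group belongs to one of finitely many classes. For $n\ge89$ there are no exceptions (Theorem 6.1). This rests on an extension to arbitrary lattices of a theorem of Mordell [Mo] on sums of squares of linear forms. We do not decide the question for the exceptional lattices, which occur for example for Igusa's group $\Gamma_n[4,8]$ with $n\le5$.

## 1. Modular forms and their exponents

Throughout, $n\ge2$. We write $A'$ for the transpose, $E$ for the unit matrix and $e(t)=\exp(2\pi\mathrm it)$. For standard facts about Siegel modular forms we refer to [Fr].

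Let $\Gamma\subset\mathrm{Sp}(n,\mathbb Q)$ be *arithmetic*, that is, commensurable with $\mathrm{Sp}(n,\mathbb Z)$. The entries of its elements $M=\binom{A\ B}{C\ D}$ have a common denominator $q$. The subgroup $\Gamma_\infty$ is defined by $C=0$. On it we have $\det D=\pm1$.

Let $\varrho$ be an irreducible rational representation of $\mathrm{GL}(n,\mathbb C)$ on $V$, with highest weight $\lambda_1\ge\dots\ge\lambda_n$. A *modular form* is a holomorphic function $f:\mathcal H_n\to V$ on the Siegel half space with
$$f(MZ)=\varrho(CZ+D)f(Z)\qquad(M\in\Gamma).$$
We call $\lambda_1-\lambda_n$ its *width*. The scalar valued forms are those of width $0$.

We realize $\det^k\otimes\,\mathrm{Sym}^j$ on the homogeneous polynomials of degree $j$ in a row $x=(x_1,\dots,x_n)$ by
$$(\varrho(A)P)(x)=\det(A)^kP(xA).$$
The corresponding forms are said to be of *type* $(j,k)$. They have width $j$. For a symmetric matrix $T$ we put $T[x]=xTx'$.

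The matrices $S$ with $\binom{E\ S}{0\ E}\in\Gamma$ form a lattice. Let $\Lambda=\Lambda(\Gamma)$ be its dual with respect to $\mathrm{tr}(TS)$. By the Koecher principle,
$$f(Z)=\sum_{T\in\Lambda,\ T\ge0}a(T)\,e(\mathrm{tr}(TZ)).$$
For $M\in\Gamma_\infty$ the transformation law gives
$$e(\mathrm{tr}(TBD^{-1}))\,a(T)=\varrho(D)\,a(D^{-1}TD'^{-1}).\tag{1}$$
Let $\mathcal U$ be the group of all $U\in\mathrm{SL}(n,\mathbb Z)$ with $\mathrm{diag}(U'^{-1},U)\in\Gamma$. It has finite index in $\mathrm{SL}(n,\mathbb Z)$, and
$$a(UTU')=\varrho(U)a(T)\qquad(U\in\mathcal U).\tag{2}$$

For a general group, some singular $T\in\Lambda$ may never occur in such an expansion. The following definition takes care of this.

**1.1 Definition.** *An exponent of $\Gamma$ is a semipositive $T\in\Lambda$ such that*
$$e(\mathrm{tr}(TBD^{-1}))=1\quad\text{for all }M\in\Gamma_\infty\text{ with }\det D=1,\ DT=T.$$
*A non-zero exponent is indecomposable if it is not the sum of two non-zero exponents.*

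Every positive definite $T\in\Lambda$ is an exponent. Sums of exponents are exponents, because the column space of a sum of semipositive matrices contains that of each summand. Conjugation in $\Gamma_\infty$ shows that $T\mapsto UTU'$, for $U\in\mathcal U$, permutes the exponents. Hence it also permutes the indecomposable ones. The traces of the non-zero exponents have a positive lower bound, so every non-zero exponent is a sum of indecomposable ones.

**1.2 Lemma.** *If a modular form has a coefficient $a(T)\ne0$, then $T$ is an exponent.*

*Proof.* Let $r$ be the rank of $T$ and put $G=\{D\in\mathrm{SL}(n,\mathbb C);\ DT=T\}$. In a suitable basis of $\mathbb Z^n$, this group consists of the matrices of determinant one that fix the first $r$ basis vectors. It is generated by elementary unipotent one-parameter groups, each of which meets $\mathcal U$ in an infinite set. So $\mathcal U\cap G$ is Zariski dense in $G$. By (2), $G$ fixes $a(T)$. Now apply (1). $\square$

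For the same reason, $\mathcal U$ is Zariski dense in $\mathrm{SL}(n,\mathbb C)$.

## 2. Differential polynomials

**2.1 Definition.** *For $j\ge1$ let $\mathcal D_j(\Gamma)$ be the $\mathbb C$-algebra generated by the components of all modular forms on $\Gamma$ of width less than $j$, together with their partial derivatives of all orders. A vector valued function belongs to $\mathcal D_j(\Gamma)$ if all its components do.*

No bound is imposed on the weights of the generators. Rankin–Cohen operators are multilinear differential operators with constant coefficients. Hence everything that can be built from forms of width less than $j$ by tensor products, linear maps and iterated Rankin–Cohen operators belongs to $\mathcal D_j(\Gamma)$.

**2.2 Proposition.** *Let $F$ be a modular form of type $(j,k)$ that belongs to $\mathcal D_j(\Gamma)$, and let $T$ be an indecomposable exponent of rank at least two. Then the polynomial $a_F(T)(x)$ is divisible by $T[x]$.*

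*Proof.* The components of $F$ are polynomials in derivatives of the components of finitely many forms $f_1,\dots,f_m$ of width less than $j$. Subtract from each of these derivatives, including those of order zero, its constant Fourier coefficient. Then rewrite the polynomials in terms of the resulting functions.

By Lemma 1.2, only non-zero exponents occur in these functions. So no indecomposable exponent occurs in a product of two or more of them, and only the linear terms contribute at such an exponent. Differentiation multiplies the coefficient at $S$ by a polynomial in $S$. We obtain
$$a_F(S)=\sum_{i=1}^m p_i(S)\,a_{f_i}(S)\qquad\text{for all indecomposable }S,$$
where the $p_i$ are fixed matrices whose entries are polynomials in $S$.

We take $S=UTU'$ with $U\in\mathcal U$. By (2),
$$a_F(T)(xU)=\sum_{i=1}^m\bigl(p_i(UTU')\,\varrho_i(U)\,a_{f_i}(T)\bigr)(x).\tag{3}$$
By Zariski density this holds for all $U\in\mathrm{SL}(n,\mathbb C)$.

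Let $\xi$ be a complex row with $T[\xi]=0$ and $\xi T\neq0$. There is a row $\eta$ with $\xi T\eta'=1$. After subtracting a multiple of $\xi$ we can assume $T[\eta]=0$. For $t\in\mathbb C^*$ define $U(t)$ by
$$\xi U(t)=t\xi,\qquad\eta U(t)=t^{-1}\eta,\qquad xU(t)=x\quad\text{if }xT\xi'=xT\eta'=0.$$
Then $\det U(t)=1$ and $U(t)TU(t)'=T$.

This one-parameter group is conjugate to $\mathrm{diag}(t,t^{-1},1,\dots,1)$. All coordinates of a weight of an irreducible representation lie between $\lambda_n$ and $\lambda_1$. Hence $\varrho_i(U(t))$ is a Laurent polynomial in $t$ of degree less than $j$.

We put $U=U(t)$ and $x=\xi$ in (3). The right hand side has degree less than $j$ in $t$, while the left hand side is $t^ja_F(T)(\xi)$. Therefore $a_F(T)(\xi)=0$. Since $T$ has rank at least two, the polynomial $T[x]$ is square free and the rows $\xi$ under consideration are dense in its zero set. $\square$

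## 3. Poincaré series

We construct forms that violate this divisibility. The device of letting the weight of a Poincaré series tend to infinity is known; see [KST].

Fix a non-zero exponent $T$ with column space $W\subset\mathbb R^n$. We put
$$\Gamma_T=\{M\in\Gamma_\infty;\ DTD'=T\},\qquad\Gamma_T^0=\{M\in\Gamma_\infty;\ DT=T\}.$$
The quotient $\Gamma_T/\Gamma_T^0$ acts faithfully on $W$ as a discrete subgroup of a compact orthogonal group. So its order $h$ is finite.

On $\Gamma_T^0$ the function $e(\mathrm{tr}(TBD^{-1}))$ is a character. By Definition 1.1 it equals $\det(D)^\kappa$ for some $\kappa\in\{0,1\}$. We fix such a $\kappa$ and consider only weights $k\equiv\kappa\bmod2$.

Let $P$ be a homogeneous polynomial of degree $j$ in the linear forms $xw$, $w\in W$. We define
$$F_k(Z)(x)=\sum_{M\in\Gamma_T^0\backslash\Gamma}\det(CZ+D)^{-k}\,P\bigl(x(CZ+D)^{-1}\bigr)\,e(\mathrm{tr}(T\cdot MZ)).$$
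Each term depends only on the coset of $M$.

**3.1 Lemma.** *For $k>(n+1)^2$ the series converges absolutely and locally uniformly to a modular form of type $(j,k)$. As $k\to\infty$, its Fourier coefficient at $T$ tends to*
$$P^*(x)=\sum_{M\in\Gamma_T^0\backslash\Gamma_T}\det(D)^\kappa\,e(\mathrm{tr}(TBD^{-1}))\,P(xD^{-1}).$$

*Proof.* Let $Z=X+\mathrm iY$ and $x$ vary in compact sets. The positive constants $c_\nu$ below are independent of $M$ and $k$. We put
$$\tilde Y=\operatorname{Im}MZ,\qquad\tilde x=x(CZ+D)^{-1},\qquad\delta=|\det(CZ+D)|.$$
We have
$$\tilde Y^{-1}=(CZ+D)\,Y^{-1}\,\overline{(CZ+D)}',\qquad T\le\mathrm{tr}(T\tilde Y)\,\tilde Y^{-1}.$$
It follows that
$$|P(\tilde x)|\le c_1(\tilde xT\bar{\tilde x}')^{j/2}\le c_2\,\mathrm{tr}(T\tilde Y)^{j/2}.$$
So the general term is bounded by $c_3\delta^{-k}e^{-\pi\,\mathrm{tr}(T\tilde Y)}$. Summing first over $\Gamma_T^0\backslash\Gamma_\infty$, we get the majorant
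$$c_3h\sum_{M\in\Gamma_\infty\backslash\Gamma}\delta^{-k}\sum_{S\in\Lambda,\ S\ge0}e^{-\pi\,\mathrm{tr}(S\tilde Y)}.$$

For a non-zero integral row $g$, the row $q(gC,gD)$ is non-zero and integral. Hence $\tilde Y^{-1}[g]\ge c_4$. Since $\det\tilde Y^{-1}=\delta^2/\det Y$, Minkowski's reduction theory gives $\delta\ge c_5$. It also shows that a unimodular transform of $\tilde Y$ is at least $c_6\delta^{-2}E$.

We enlarge $\Lambda$ to a rational multiple of the lattice of all integral symmetric matrices. Then the inner sum is invariant under unimodular transformations, and so it is at most $c_7\delta^{n(n+1)}$. The Eisenstein series $\sum\delta^{-s}$ converges locally uniformly for $s>n+1$. This proves the first statement.

Now let $Y=yE$ with $y\ge1$, and let $C\ne0$. We can write $(C,D)=R(C_0,D_0)$ with a coprime symmetric integral pair $(C_0,D_0)$ and with $qR$ integral. It is standard that $|\det(C_0Z+D_0)|\ge\det(Q'YQ)$ for an integral $n\times r$-matrix $Q$ of rank $r=\operatorname{rank}C_0$. Hence $\delta\ge q^{-n}y$.

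We choose $y=2q^n$ and let $X$ run through a fundamental parallelepiped of the translation lattice. Then the sum of the terms with $C\neq0$ is uniformly $O(2^{-k})$. The terms with $C=0$ do not depend on $k$, and their coefficient at $T$ is $P^*$. $\square$

**3.2 Proposition.** *Assume that $T$ is indecomposable and of rank at least two. Among any $h$ consecutive positive integers there is a $j$ with the following property: for all large $k\equiv\kappa\bmod2$, some modular form of type $(j,k)$ does not belong to $\mathcal D_j(\Gamma)$.*

*Proof.* Let $D_1,\dots,D_h$ come from representatives of $\Gamma_T^0\backslash\Gamma_T$. We want a complex zero $\xi$ of $T[x]$ such that the $h$ linear forms $w\mapsto\xi D_\nu^{-1}w$ on $W$ are non-zero and pairwise distinct. This excludes finitely many proper linear subspaces defined over $\mathbb R$. None of them contains a component of the quadric $T[x]=0$. Otherwise this component would be a hyperplane defined over $\mathbb R$, whereas the real zeros of $T[x]$ have codimension at least two. So $\xi$ exists.

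Choose $w\in W$ such that the numbers $z_\nu=\xi D_\nu^{-1}w$ are non-zero and pairwise distinct. For $P(x)=(xw)^j$ we get
$$P^*(\xi)=\varepsilon_1z_1^j+\dots+\varepsilon_hz_h^j,$$
with non-zero $\varepsilon_\nu$ that are independent of $j$. By Vandermonde's determinant this cannot vanish for $h$ consecutive $j$. If it does not vanish, Lemma 3.1 gives $a_{F_k}(T)(\xi)\neq0$ for all large $k$. Now apply Proposition 2.2. $\square$

## 4. The full modular group

Let $\Gamma=\mathrm{Sp}(n,\mathbb Z)$. Then $\Lambda$ consists of the half-integral symmetric matrices. We take
$$T[x]=\sum_{i=1}^nx_i^2-\sum_{i=1}^{n-1}x_ix_{i+1}.$$
So $2T$ is the Gram matrix of the root lattice $A_n$.

**4.1 Lemma.** *The matrix $T$ is not the sum of two non-zero semipositive elements of $\Lambda$.*

*Proof.* Let $T=T_1+T_2$ with semipositive $T_1,T_2\in\Lambda$. For each $i$, one summand has $i$-th diagonal entry $1$. The other has $i$-th diagonal entry $0$, and hence its $i$-th row vanishes. The $(i,i+1)$-entry of $T$ is non-zero, so the indices $i$ and $i+1$ belong to the same summand. Thus all indices belong to one summand, and the other is zero. $\square$

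**4.2 Theorem.** *Let $\Gamma=\mathrm{Sp}(n,\mathbb Z)$. If $n=2$, let $j$ be a positive multiple of $6$. If $n\ge3$, let $j\ge4$ be even. Then for all large even $k$ there is a cusp form of type $(j,k)$ that does not belong to $\mathcal D_j(\Gamma)$.*

**Corollary.** *For $n\ge2$ there is no finite set of modular forms on $\mathrm{Sp}(n,\mathbb Z)$ such that all vector valued cusp forms are differential polynomials in its members. This remains true if, for each $j$, finitely many weights $k$ are disregarded.*

*Proof.* Put $y_i=x_i-x_{i+1}$ for $0\le i\le n$, where $x_0=x_{n+1}=0$, and let $s_\nu=\sum y_i^\nu$. Then $s_1=0$ and $s_2=2T[x]$. The power sums $s_2,\dots,s_{n+1}$ are algebraically independent. The integral automorphism group of $T$ is generated by the permutations of the $y_i$ and by $-E$ ([CS], Chapter 4).

For $n=2$ we take $P=s_3^{j/3}$. For $n\ge3$ we write $j=6a+4b$ with $a,b\ge0$ and take $P=s_3^{2a}s_4^b$. In both cases $P$ is invariant under the automorphism group and is not divisible by $s_2$.

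With $\kappa=0$ we have $P^*=hP$. By Lemma 3.1, the coefficient of $F_k$ at $T$ is not divisible by $T[x]$ for large even $k$. So $F_k$ does not belong to $\mathcal D_j(\Gamma)$, by Lemma 4.1 and Proposition 2.2. Since $T$ is positive definite, $F_k$ is a classical Poincaré series of exponential type. Such a series is a cusp form for large $k$ [Go].

For the corollary, choose $j$ larger than the widths of the given forms. $\square$

## 5. Sums of matrices of rank one

**5.1 Definition.** *A lattice $\Lambda$ of full rank in the space of rational symmetric $n\times n$-matrices is exceptional if each of its positive definite elements is a sum of semipositive elements of $\Lambda$ of rank one.*

Two lattices are called *equivalent* if they correspond under a map $T\mapsto ATA'$ with $A\in\mathrm{GL}(n,\mathbb R)$. We denote the matrix units by $E_{ij}$.

An integral semipositive matrix of rank one has the form $c\,v'v$, with an integer $c\ge1$ and a non-zero integral row $v$. For positive definite $T$,
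$$c\,v'v\le T\quad\Longrightarrow\quad T^{-1}[v]\le1.\tag{4}$$
The dual of the root lattice $\mathsf E_6$ has minimum $4/3$. Applying (4) to the Gram matrix of $\mathsf E_6\perp\mathbb Z^{n-6}$, one sees that the lattice of all integral symmetric matrices is not exceptional for $n\ge6$. This example is due to Mordell [Mo]. For $n\le5$ this lattice is exceptional [Ko].

**5.2 Lemma.** *Every exceptional lattice is equivalent to a lattice $L$ of real symmetric matrices with the following properties.*

a) *$L$ contains all $E_{ii}$. There are positive rational numbers $c_i$ such that $\mathbb QL$ consists of the symmetric matrices with $s_{ij}\in\mathbb Q\sqrt{c_ic_j}$.*

b) *For $S\in L$ all $s_{ii}$ and all $s_{ij}^2$ are integers.*

c) *If $T\in L$ is supported on $I\times I$ and is positive definite there, then it is a sum of semipositive elements of $L$ of rank one that are supported on $I\times I$.*

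d) *For $i\ne j$, the numbers $\beta$ with $\beta(E_{ij}+E_{ji})\in L$ form a group $\sqrt{m_{ij}}\,\mathbb Z$, where $m_{ij}\in\{1,2,4,6,12\}$.*

*Proof.* The determinants of the elements of the lattice have bounded denominators. So there is a positive definite element of minimal determinant. Write it as a sum of semipositive elements of rank one. Some $n$ of these have a positive definite sum, and this sum again has minimal determinant. A rational change of basis makes these $n$ summands multiples of the $E_{ii}$, and a real diagonal change makes them equal to the $E_{ii}$. This gives a). Moreover, every positive definite element of $L$ has determinant at least $1$.

Let $S\in L$. Let $d_1,\dots,d_n$ denote the quotients of consecutive leading principal minors, so that $d_1=s_{11}$. By adding integers successively to $s_{11},\dots,s_{nn}$ we can achieve $0<d_i\le1$ for all $i$. The new matrix is positive definite, so all $d_i$ equal $1$. In particular, the original $s_{11}$ was an integer. By symmetry, all diagonal entries of all elements of $L$ are integers.

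Now write the new matrix as a sum of semipositive elements of rank one. Its first diagonal entry is $1$, so exactly one summand has a non-zero first row. This summand is $v'v$ with $v=(1,s_{12},\dots,s_{1n})$. Hence $s_{1j}^2$ is an integer. By symmetry we get b).

For c) we decompose $T+\sum_{i\notin I}E_{ii}$. For each $i\notin I$, exactly one summand has a non-zero $i$-th row. Having rank one, it equals $E_{ii}$. The other summands decompose $T$.

By a) and b), the group in d) is non-zero and discrete, with a generator $\sqrt m$ where $m$ is a positive integer. Let $a\ge2$ be the least positive integer that does not divide $m$, and put $c=\lceil m/a\rceil$. Then $ac>m$, and c) gives
$$\begin{pmatrix}a&\sqrt m\\ \sqrt m&c\end{pmatrix}=\sum_\nu\begin{pmatrix}\alpha_\nu&\beta_\nu\sqrt m\\ \beta_\nu\sqrt m&\gamma_\nu\end{pmatrix},\qquad\alpha_\nu\gamma_\nu=\beta_\nu^2m,$$
with integers $\beta_\nu$ and non-negative integers $\alpha_\nu,\gamma_\nu$.

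Take $\nu$ with $\beta_\nu\neq0$. If $\alpha_\nu=a$, the other summands have zero first row. Then $\beta_\nu=1$ and $a$ divides $m$, which is false. So $\alpha_\nu\le a-1$, and
$$\frac m{a-1}\le\gamma_\nu\le c<\frac ma+1.$$
This means $m<a(a-1)$. On the other hand, $m$ is divisible by $1,\dots,a-1$. For $a\ge6$ this would imply
$$m\ge\tfrac12(a-1)(a-2)(a-3)\ge a(a-1).$$
So $a\le5$. The case $a=2$ gives $m=1$, the case $a=3$ gives $m=2$ or $4$, the case $a=4$ gives $m=6$, and the case $a=5$ gives $m=12$. $\square$

**5.3 Proposition.** *For each $n$ there are only finitely many equivalence classes of exceptional lattices. For $n\ge89$ there are none.*

*Proof.* Let $L$ be as in Lemma 5.2. Let $L_0$ be generated by the $E_{ii}$ and the $\sqrt{m_{ij}}(E_{ij}+E_{ji})$. There are finitely many possibilities for $L_0$. By a), b) and d) we have $L_0\subset L\subset\frac12L_0$. This proves the first statement.

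Modulo rational squares, $c_ic_j$ equals $m_{ij}$, and hence one of $1,2,3,6$. So the $c_i$ fall into at most four square classes. If $n\ge89$, there is a set $I$ of $23$ indices in the same class. For distinct $i,j\in I$ we have $m_{ij}\in\{1,4\}$. Therefore $L$ contains $2S$ for every integral symmetric matrix $S$ supported on $I\times I$. By a) and b), every element of $L$ supported on $I\times I$ is integral.

We take for $S$ a Gram matrix of the shorter Leech lattice, which is unimodular of rank $23$ and has minimum $3$ [CS]. Then $(2S)^{-1}[v]\ge3/2$ for all non-zero integral $v$. By (4), no integral semipositive matrix of rank one lies below $2S$. This contradicts c). $\square$

## 6. Arbitrary arithmetic groups

**6.1 Theorem.** *Let $\Gamma\subset\mathrm{Sp}(n,\mathbb Q)$, $n\ge2$, be an arithmetic group whose lattice $\Lambda(\Gamma)$ is not exceptional. Then there is an infinite set of integers $j$, with bounded gaps, such that for each of them and for all large $k$ of a fixed parity some modular form of type $(j,k)$ does not belong to $\mathcal D_j(\Gamma)$.*

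*Hence no set of modular forms of bounded width, and in particular no finite set, generates all modular forms on $\Gamma$ by multiplication and differentiation. The assumption holds*

a) *for every arithmetic group if $n\ge89$;*

b) *for the principal congruence groups $\Gamma_n[l]$ and the Hecke groups $\Gamma_{n,0}[l]$ if $n\ge2$;*

c) *for Igusa's groups $\Gamma_n[l,2l]$ with even $l$ if $n\ge6$;*

d) *for any given $n\ge2$, whenever $\Lambda(\Gamma)$ lies outside finitely many equivalence classes.*

*Proof.* There is a positive definite element of $\Lambda(\Gamma)$ that is not a sum of semipositive elements of rank one. It is an exponent, and hence a sum of indecomposable exponents. One of these has rank at least two, so Proposition 3.2 applies.

The statements a) and d) follow from Proposition 5.3. In case b), $\Lambda(\Gamma)$ is a rational multiple of the lattice of half-integral matrices, and Lemma 4.1 applies. In case c), it is a rational multiple of the lattice of integral matrices, and Mordell's example applies. $\square$
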